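\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nuor}{\nu_{\mathrm{or}}}
\newcommand{\nufix}{\nu_{\mathrm{fix}}}

\title[The Pan--Rong conjecture in dimension five]{A Short Proof of the Pan--Rong Conjecture in Dimension Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of H.~Huang: if an open $5$-manifold has
nonnegative Ricci curvature and its universal cover has Euclidean volume
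growth, then its fundamental group is finitely generated and virtually $\Z^k$
with $k\le4$. Torsion is bounded by a degree argument on a single asymptotic
cone. Abelian groups containing an element of infinite order are handled by
comparing the isotropy of a limit group with its linear part.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $N$ be an open (complete and noncompact) $n$-manifold with $\Ric\ge0$. One
says that $N$ has Euclidean volume growth if, for some $v>0$,
\begin{equation}\label{eq:vol}
\vol B_r(q)\ge v\,r^n\qquad\text{for all }q\in N\text{ and }r>0.
\end{equation}
By volume comparison it is enough to check this at one point $q$. Milnor's
conjecture, that open manifolds with $\Ric\ge0$ have finitely generated
fundamental groups, is true up to dimension three \cite{CV35,Liu13} and false
from dimension four on \cite{BNS25,BNS23,WY26}. Pan and Rong \cite{PR18}
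conjectured that it holds whenever the universal cover satisfies
\eqref{eq:vol}. Huang and Huang \cite{HH25} proved this for $n=4$, and Huang
\cite{Hua26} for $n=5$.\footnote{The note \cite{Che25} announces the conjecture
in all dimensions, while the later paper \cite{Hua26} regards it as open. We
cannot justify step (2.5) of \cite{Che25}, where pointed closeness of an orbit
to a Euclidean space is carried over to its blow-downs: a large circle is close
to a line, but blows down to a point. We use nothing from that note.}
We give a simpler proof of the main theorem of \cite{Hua26}.

\begin{thm}[{\cite[Theorem 1.1]{Hua26}}]\label{thm:main}
Suppose that $M$ is an open $5$-manifold with $\Ric\ge0$ whose universal cover
has Euclidean volume growth. Then $\pi_1(M)$ is finitely generated and has a
subgroup of finite index isomorphic to $\Z^k$, where $0\le k\le4$.
\end{thm}

The torsion case is reduced to the following bound, which needs only one
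asymptotic cone and no commutativity.

\begin{thm}\label{thm:divides}
Let $M$ be as in Theorem \ref{thm:main}, and suppose that its universal cover
has an asymptotic cone of the form $\R\times C(Z)$. Then the order of every
finite group of orientation preserving deck transformations divides the order
of the finite group $H_1(Z;\Z)$.
\end{thm}

\subsection*{Outline of the proof}
By a theorem of Wilking, it suffices for finite generation to consider an
abelian subgroup $\Gamma<\pi_1(M)$.

If $\Gamma$ is infinite and torsion, some asymptotic cone of the universal cover
contains a line, and Theorem \ref{thm:divides} gives a contradiction. To prove
that theorem, we map a large ball equivariantly to the cone with degree $\pm1$,
and show that the order of a freely acting group divides $\#H_1(Z;\Z)$ times the
degree.

If $\Gamma$ has an element of infinite order, each equivariant asymptotic cone
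$(Y,y,G)$ carries two compact groups: the isotropy $I(G)$ at $y$, and the closure
$L(G)\supset I(G)$ of the linear part of $G$. Both act on a $3$-manifold $Z$, where
$Y=\R\times C(Z)$. The order of such a group, whether it preserves orientation,
and whether it has a fixed point are stable under convergence. By critical
scaling, $I(G)$ and $L(G)$ agree in all three respects. The list of closed
abelian subgroups of $O(3)$ then shows that $G$ acts on the span of $Gy$ by
translations, and finite generation follows.

\subsection*{Relation to earlier work}
The division into two cases, and the idea of tracking fixed points of the
isotropy on $Z$, are taken from \cite{Hua26}. Critical scaling, the splitting of
limit groups into isotropy and translations, and the passage from connected
orbits to finite generation are due to Pan \cite{Pan19,Pan20,Pan25}; they were
developed further in \cite{HH25,Hua26}. Section \ref{sec:abelian} is a direct
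version of the orbit growth argument of \cite{Ye24,Hua26}. Theorem
\ref{thm:divides} rests on a transfer argument of Borsuk--Ulam type. Its closest
predecessors are \cite[Theorem 2.1]{CRX19} and \cite[Lemma 3.2]{HH25}, which
concern almost Euclidean and $(n-3)$-symmetric limits. As in \cite{Hua26}, the
deep input is the three-dimensional theory of Bru\`e, Pigati and Semola
\cite{BPS24}.

The simplification comes from three changes. First, Theorem \ref{thm:divides}
replaces the whole torsion argument of \cite{Hua26}, including its use of
\cite[Lemma 3.2]{HH25}, the classification of orbits in a line, the orientability
theory of Ricci limit spaces, and equivariant Lefschetz numbers. Second,
stability of fixed points is proved by one blow-up, without smoothing circle
actions or invoking the Hanke--Puppe theorem. Third, we never determine the
isotropy groups up to isomorphism. This removes the gap lemmas, the approximating
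Lie group homomorphisms, and the analysis of $T^2$-actions. No result of
\cite{HH25,Hua26} is used. We do not discuss the higher dimensional theorems of
\cite{Hua26}.

\subsection*{AI disclosure}
This paper was written by an AI system.

\section{Preliminaries}

\subsection{Conventions and quoted results}

From now on $N$ is the universal cover of $M$, $p\in N$ is a base point, and
$\Gamma$ is a subgroup of $\pi_1(M)$, acting by deck transformations. If $N$ is
flat, Theorem \ref{thm:main} is Bieberbach's theorem, since rank $5$ would make
$M$ compact. Theorem \ref{thm:divides} is then trivial, as no nontrivial finite
group acts freely and isometrically on $\R^5$. \emph{We therefore assume that $N$
is not flat.}

Let $\Omega$ be the set of limits $Q=(Y,y,G)$ of sequences $(r_i^{-1}N,p,\Gamma)$,
$r_i\to\infty$, in the pointed equivariant Gromov--Hausdorff topology
\cite{FY92}. This topology is metrizable, the rescaling
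$(\lambda,Q)\mapsto\lambda Q$ is continuous, and $\Omega$ is compact and invariant
under rescaling. Orbits of base points converge under equivariant convergence. A
\emph{blow-up} $Q^+$ of $Q$ is a limit of $\lambda_jQ$ with $\lambda_j\to\infty$, and
a \emph{blow-down} $Q^-$ is a limit with $\lambda_j\to0$. Both lie in $\Omega$.

A \emph{limit space} will mean any pointed limit of rescalings of $N$, with
arbitrary base points. By \eqref{eq:vol} and volume convergence, limit spaces are
noncollapsed and have Euclidean volume growth. A limit of rescaled limit spaces
is again one.

\begin{thm}[\cite{CC96,CC97,Col97,CN12}]\label{thm:CC}
Let $(N_i,p):=(r_i^{-1}N,p)\to(Y,y)$, where $r_i\to\infty$.
\begin{enumerate}
\item $Y$ is a metric cone with vertex $y$. It splits as $\R^k\times C$, where $C$
is a cone without lines. Moreover $\Isom(Y)=\Isom(\R^k)\times\Isom(C)$, and
$\Isom(C)$ is compact and fixes the vertex of $C$.
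\item Since $N$ is not flat, $k\le3$. If $k=3$, then $C$ is the cone over a circle.
\item Regular points are dense in $Y$. If $x$ is regular and $N_i\ni x_i\to x$,
then for all small $\rho>0$ and large $i$ there are embeddings
$u_i\colon B_\rho(x_i)\to\R^5$ with $u_i(x_i)=0$ which are bi-H\"older uniformly in
$i$ \textup{(}see also \cite[Theorem 7.10]{CJN21}\textup{)}.
\item The isometry group of any limit space is a Lie group.
\end{enumerate}
\end{thm}

The spaces $Z$ and $X$ in the next statement are noncollapsed $\mathrm{RCD}(2,3)$
and $\mathrm{RCD}(0,3)$ spaces, respectively \cite{Ket15,DPG18}, and $X$ has
Euclidean volume growth. The three parts are thus special cases of Theorems 1.4
and 1.6, of Theorems 1.7 and 1.9, and of Theorem 1.11 with Remark 1.12 in
\cite{BPS24}.

\begin{thm}[\cite{BPS24}]\label{thm:BPS}\leavevmode
\begin{enumerate}
\item If $\R\times C(Z)$ is an asymptotic cone of $N$, then $Z$ is a topological
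$3$-manifold covered by $S^3$; in particular it is closed and orientable. If
$\R^2\times C(W)$ is an asymptotic cone of $N$, then $W$ is homeomorphic to $S^2$.
\item If $\R^2\times X$ is a limit space, then $X$ is homeomorphic to $\R^3$.
\item If $Z_i\to Z$ are as in \textup{(1)}, then any Gromov--Hausdorff
approximations realizing the convergence are, for large $i$, at uniform distance
$o(1)$ from homeomorphisms $Z_i\to Z$.
\end{enumerate}
\end{thm}

We also need three classical theorems on transformation groups.

\begin{thm}\label{thm:classical}\leavevmode
\begin{enumerate}
\item \textup{(Newman; see \cite[III.9]{Bre72})} For a closed connected topological
manifold with a metric, there is $\epsilon>0$ such that every nontrivial action of
a compact Lie group has an orbit of diameter at least $\epsilon$.
\item \textup{(Smith \cite{Smi39})} The fixed set of a homeomorphism of $S^d$ of
prime order, $d\le3$, is empty or homeomorphic to $S^e$ with $0\le e<d$.
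\item \textup{(Ker\'ekj\'art\'o \cite{Ker41})} Every compact group of
homeomorphisms of $S^2$ is conjugate to a subgroup of $O(3)$.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:R3}
A compact abelian Lie group acting continuously on $\R^d$, $d\le3$, has a fixed
point.
\end{lem}

\begin{proof}
We may assume that the action is effective and the group is nontrivial, so that
it has an element of prime order. By Smith's theorem on $\R^d\cup\{\infty\}$, the
fixed set of this element in $\R^d$ is homeomorphic to $\R^e$ with $0\le e<d$. The
group preserves this set, and we conclude by induction on $d$.
\end{proof}

\subsection{Isotropy and linear parts}

Let $(Y,y,G)\in\Omega$, write $Y=\R^k\times C$ with $y=(0,o)$, and identify $\R^k$
with $\R^k\times\{o\}$. For $g\in G$ write
\[
g(w,c)=(A_gw+b_g,\sigma_gc),\qquad \bar g(w,c):=(A_gw,\sigma_gc).
\]
Thus $gy=b_g$, and $g\mapsto\bar g$ is a homomorphism into the compact group of
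isometries fixing $y$. Define
\[
I(G):=\{g\in G\mid gy=y\},\qquad L(G):=\overline{\{\bar g\mid g\in G\}},\qquad
E(G):=\operatorname{span}(Gy)\subset\R^k.
\]
Then $I(G)\subset L(G)$, and $L(G)$ preserves $E(G)$ because $A_gb_h=b_{gh}-b_g$.

Dilation identifies $(\lambda Y,y,G)$ with $(Y,y,G^\lambda)$, where
$g^\lambda(w,c)=(A_gw+\lambda b_g,\sigma_gc)$. Hence $I$, $L$ and $E$ are unchanged
by rescaling, and blow-ups and blow-downs can be written as $(Y,y,G^\pm)$. We also
put
\[
\ip{x}{x'}:=\tfrac12\bigl(d(y,x)^2+d(y,x')^2-d(x,x')^2\bigr),\qquad x,x'\in Y.
\]
This extends the inner product of $\R^k$ and is continuous under pointed
convergence.

\begin{lem}\label{lem:IL}\leavevmode
\begin{enumerate}
\item If $(Y_i,y_i,G_i)\to(Y,y,G)$ in $\Omega$, then every subsequential limit of
$I(G_i)$ is contained in $I(G)$, and every subsequential limit of $L(G_i)$
contains $L(G)$.
\item $L(G^+)\subset I(G)$ and $L(G)\subset I(G^-)$.
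\item If $\Gamma$ is abelian and has an element of infinite order, then $I(G)$
fixes $E(G)$ pointwise, and $L(G)$ fixes a nonzero vector of $E(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first assertion is clear. For the second, note that
$\ip{\bar gx}{x'}=\ip{gx}{x'}-\ip{gy}{x'}$, and that a point $z\in Y$ is determined
by the function $\ip{z}{\cdot}$. So $g_i\to g$ implies $\bar g_i\to\bar g$.

(2) If $\lambda_j\to\infty$ and $g_j^{\lambda_j}\to h$, then $b_{g_j}\to0$ and
$\bar g_j\to\bar h$. Hence $g_j\to\bar h$, and $\bar h\in I(G)$. If $\lambda_j\to0$,
then $g^{\lambda_j}\to\bar g$ for every $g\in G$.

(3) The group $G$ is abelian, so $(A_g-1)b_h=(A_h-1)b_g$ for all $g,h\in G$. Taking
$b_g=0$ gives the first assertion. If the second fails, there are
$h_1,\dots,h_s\in G$ and $c>0$ with $c|w|\le\sum_j|(A_{h_j}-1)w|$ on $E(G)$. For
every $g\in G$ we then have
\[
c|b_g|\le\sum_j|(A_g-1)b_{h_j}|\le2\sum_j|b_{h_j}|,
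\]
so $Gy$ is bounded. But if $\gamma\in\Gamma$ has infinite order, then
$d(p,\gamma^jp)$ tends to infinity in steps of size at most $d(p,\gamma p)$. Hence
$Gy$ meets every sphere about $y$, a contradiction.
\end{proof}

\subsection{Critical scaling principle}

We use Pan's critical scaling argument in the following form. It is an instance
of the fact, familiar from Conley's theory \cite{Con78}, that an $\omega$-limit set
contains no proper repeller.

\begin{prop}\label{prop:scaling}
Let $\alpha\le\beta$ be functions $\Omega\to\Z_{\ge0}$, invariant under rescaling,
with $\alpha$ upper semicontinuous and $\beta$ lower semicontinuous. Suppose that
\[
\beta(Q^+)\le\alpha(Q)\qquad\text{and}\qquad\beta(Q)\le\alpha(Q^-)
\]
for every $Q\in\Omega$ and all its blow-ups and blow-downs. Then $\alpha=\beta$.
\end{prop}

\begin{proof}
Let $m=\min\beta$. The set $\mathcal A=\{\beta=m\}$ is compact and invariant under
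rescaling, and it lies in the open set $\mathcal U=\{\alpha\le m\}$. It suffices to
show that $\mathcal A=\Omega$, for then $m=\beta(Q^+)\le\alpha(Q)\le\beta(Q)=m$ for
all $Q$.

Suppose not. Choose $\epsilon>0$ such that the closed $\epsilon$-neighborhood of
$\mathcal A$ in $\Omega$ lies in $\mathcal U$ and is not all of $\Omega$. Let $\phi(r)$ be
the distance from $(r^{-1}N,p,\Gamma)$ to $\mathcal A$. This function is continuous,
and $\liminf\phi=0$ and $\limsup\phi>\epsilon$ as $r\to\infty$. So there are
$s_i<t_i$ with $s_i\to\infty$ such that
\[
\phi(s_i)=\epsilon,\qquad \phi\le\epsilon\ \text{ on }[s_i,t_i],\qquad\phi(t_i)\to0.
\]
Along a subsequence $(s_i^{-1}N,p,\Gamma)\to Q\notin\mathcal A$. No rescaling of $Q$
lies in $\mathcal A$, so $t_i/s_i\to\infty$. Consequently $\lambda Q$ is within
$\epsilon$ of $\mathcal A$ for all $\lambda\le1$, and so is any blow-down $Q^-$. Then
$\beta(Q)\le\alpha(Q^-)\le m$, which contradicts $Q\notin\mathcal A$.
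\end{proof}

\section{Isotropy stability}\label{sec:isotropy}

Let $\mathcal P$ be the set of triples $(Y,y,K)$ in which $(Y,y)$ is an asymptotic
cone of $N$ and $K<\Isom(Y)$ is a compact abelian group fixing pointwise some line
through $y$. This set is closed under equivariant convergence. A choice of fixed
line gives a splitting $Y=\R\times C(Z)$, with $K$ acting effectively on the
$3$-manifold $Z$. Define functions on $\mathcal P$ by
\begin{align*}
\nu_m(K)&=\min\{\#K,m\}\qquad(m=1,2,\dots),\\
\nuor(K)&=0\ \text{ if $K$ preserves the orientation of $Z$, and $1$ otherwise},\\
\nufix(K)&=0\ \text{ if $K$ has a fixed point in $Z$, and $1$ otherwise}.
\end{align*}
They do not depend on the line. Indeed, $\nuor(K)=0$ means that $K$ acts trivially
on $H_5(Y,Y\setminus\{y\})\cong H_3(Z)$, and $\nufix(K)=1$ means that the fixed set
of $K$ in $Y$ is a line. Each function is nondecreasing under inclusion of groups.

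\begin{lem}\label{lem:stable}
The functions $\nu_m$, $\nuor$ and $\nufix$ are continuous on $\mathcal P$.
\end{lem}

\begin{proof}
Let $(Y_i,y_i,K_i)\to(Y,y,K)$. It is enough to prove that the values agree along a
subsequence. We may therefore assume that the chosen fixed lines converge, so that
$(Z_i,K_i)\to(Z,K)$.

\emph{Orientation and order.} Theorem \ref{thm:BPS}(3) lets us regard the $K_i$ as
groups of homeomorphisms of $Z$ which converge to $K$ in the Hausdorff sense for
the uniform distance. Uniformly close maps of $Z$ are homotopic, so
$\nuor(K_i)=\nuor(K)$ for large $i$. If $K$ is infinite, then $\#K_i\to\infty$. If
$K$ is finite, then for large $i$ the map sending an element of $K_i$ to the
nearest element of $K$ is a continuous surjective homomorphism. The orbits of its
kernel have diameter $o(1)$, so the kernel is trivial by Newman's theorem. Thus
$\nu_m$ is continuous.

\emph{Fixed points.} A limit of fixed points is fixed. Conversely, suppose that $K$
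has a fixed point in $Z$ but no $K_i$ has one in $Z_i$. Then
\[
\delta_i:=\min_{z\in Z_i}\diam(K_iz)
\]
is positive and tends to $0$. Let $z_i$ attain the minimum, and pass to a
subsequence such that $(\delta_i^{-1}Z_i,z_i,K_i)\to(X,x,H)$. The spaces
$\delta_i^{-1}Y_i$, based at the points $(0,1,z_i)\in\R\times C(Z_i)$, converge to
$\R^2\times X$. By Theorem \ref{thm:BPS}(2), $X$ is homeomorphic to $\R^3$. Since
$K_i$ moves $z_i$ by at most $\delta_i$, the abelian Lie group $H$ is compact, and
each of its orbits is a limit of $K_i$-orbits. Hence every $H$-orbit has diameter
at least $1$, contrary to Lemma \ref{lem:R3}.
\end{proof}

\begin{prop}\label{prop:translations}
Let $\Gamma$ be abelian with an element of infinite order. Then for every
$(Y,y,G)\in\Omega$, the group $G$ acts on $E(G)$ by translations.
\end{prop}

\begin{proof}
By Lemma \ref{lem:IL}(3), both $(Y,y,I(G))$ and $(Y,y,L(G))$ belong to $\mathcal P$.
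Let $\nu$ be any of the functions in Lemma \ref{lem:stable}, and put
$\alpha=\nu(I(G))$ and $\beta=\nu(L(G))$. Since $\nu$ is continuous and monotone,
parts (1) and (2) of Lemma \ref{lem:IL} give the semicontinuity and the two
inequalities required in Proposition \ref{prop:scaling}. Therefore
\begin{equation}\label{eq:agree}
\nu(I(G))=\nu(L(G))\qquad\text{for all }(Y,y,G)\in\Omega.
\end{equation}

Fix $(Y,y,G)$ and write $I,L,E$ for $I(G),L(G),E(G)$. We must show that $L$ acts
trivially on $E$. By Lemma \ref{lem:IL}(3), this holds if $\dim E=1$, and otherwise
it suffices to prove that $L=I$.

So let $\dim E\in\{2,3\}$. The group $L$ preserves the splitting $Y=E\times C(W)$,
where $W$ is a topological $2$-sphere or a metric circle. In the first case the
action on $W$ is conjugate to an orthogonal one by Ker\'ekj\'art\'o's theorem, and
in the second this is clear. Hence a homeomorphism $Y\to\R^5$, linear on $E$,
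conjugates $L$ into $O(5)$. Since $I$ fixes $E$, \eqref{eq:agree} gives
$\nufix(L)=\nufix(I)=0$. The fixed subspace of $L$ is thus larger than a line, and
we may regard $I\subset L$ as closed abelian subgroups of $O(3)$.

If $I$ is finite, then \eqref{eq:agree} for $\nu_m$ with $m>\#I$ gives $L=I$. If $I$
is infinite, it contains a circle $S$, whose centralizer in $O(3)$ is
$S\times\{\pm1\}$. Each of $I$ and $L$ is then equal to $S$ or to $S\times\{\pm1\}$.
These two groups have different values of $\nuor$, so again $L=I$.
\end{proof}

\section{Finite generation}

Wilking \cite{Wil00} proved that if the fundamental group of a complete manifold
with $\Ric\ge0$ is not finitely generated, then it has an abelian subgroup which is
not finitely generated. The finite generation in Theorem \ref{thm:main} therefore
follows from Theorems \ref{thm:infinite} and \ref{thm:torsion} below.

\subsection{$\Gamma$ has an element of infinite order}

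\begin{thm}\label{thm:infinite}
Let $\Gamma$ be abelian with an element of infinite order. Then $Gy=E(G)$ for
every $(Y,y,G)\in\Omega$, and $\Gamma$ is finitely generated.
\end{thm}

\begin{proof}
By Proposition \ref{prop:translations}, $Gy$ is a closed additive subgroup spanning
$E(G)$. It is thus the sum of a linear subspace $V(G)$ and a lattice in a
complement of $V(G)$ in $E(G)$. Put $\alpha=\dim V(G)$ and $\beta=\dim E(G)$.

A limit of linear subspaces of the orbits is a linear subspace of the limit orbit,
of the same dimension. So $\alpha$ is upper semicontinuous. Linear independence of
$g_1y,\dots,g_sy$ is the open condition $\det(\ip{g_jy}{g_ly})\ne0$, so $\beta$ is
lower semicontinuous. Finally, $G^+y=V(G)$ and $G^-y=E(G)$. Proposition
\ref{prop:scaling} now gives $V(G)=E(G)$.

Write $|\gamma|=d(p,\gamma p)$. We claim that every $\gamma\in\Gamma$ with $|\gamma|$
large is a product of two elements of length at most $\frac34|\gamma|$. Otherwise,
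take counterexamples $\gamma_i$ with $r_i=|\gamma_i|\to\infty$, and pass to a limit
$(r_i^{-1}N,p,\Gamma,\gamma_i)\to(Y,y,G,g)$. The midpoint of $y$ and $gy$ lies in
$E(G)=Gy$, so it is the limit of points $\eta_ip$ with $\eta_i\in\Gamma$. Both
$|\eta_i|/r_i$ and $|\eta_i^{-1}\gamma_i|/r_i$ tend to $\frac12$, a contradiction.
By the claim, $\Gamma$ is generated by the elements of length at most some $R$, and
there are only finitely many of these.
\end{proof}

\subsection{$\Gamma$ is torsion}

\begin{thm}\label{thm:torsion}
If $\Gamma$ is abelian and torsion, then it is finite.
\end{thm}

\begin{proof}
Suppose that $\Gamma$ is infinite. Choose $\gamma_i\in\Gamma$ with
$r_i=d(p,\gamma_ip)\to\infty$. In a limit $(Y,y,G)$ of $(r_i^{-1}N,p,\Gamma)$ the orbit
$Gy$ is not a point, so $Y=\R\times C(Z)$ by Theorem \ref{thm:CC}(1). The
orientation preserving elements of $\Gamma$ form an infinite abelian torsion group,
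which has arbitrarily large finite subgroups. This contradicts Theorem
\ref{thm:divides}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:divides}]
Let $(N_i,p)=(r_i^{-1}N,p)\to(Y,y)$ with $Y=\R\times C(Z)$. Let $F$ be the finite
group, and put $m=\#H_1(Z)$; all coefficients are integral. Along a subsequence
each element of $F$ converges to an isometry of $Y$ fixing $y$. This defines an
action of $F$ on $Y$, which we do not need to be effective.

Let $D$ be the closed unit ball about $y$. The space $Y$ is contractible, and
$Y\setminus D$ is homotopy equivalent to the suspension of $Z$. By Theorem
\ref{thm:BPS}(1) and Poincar\'e duality, $H_5(Y,Y\setminus D)\cong\Z$ and
\begin{equation}\label{eq:cohomology}
H^b(Y,Y\setminus D)\cong\tilde H^{b-2}(Z)\cong
\begin{cases}\Z,&b=5,\\ H_1(Z),&b=4,\\ 0,&\text{otherwise.}\end{cases}
\end{equation}

\textbf{Step 1: equivariant maps.}
Let $h_i\colon B_4(p)\subset N_i\to Y$ be Gromov--Hausdorff approximations realizing
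the convergence, and put $U_i=F\cdot B_2(p)\subset N_i$. We construct continuous
$F$-equivariant maps $f_i\colon U_i\to Y$ with $\sup d(f_i,h_i)\to0$.

Triangulate the manifold $N_i/F$ with mesh less than $1/i$, and lift the
triangulation to $N_i$. Then $F$ permutes the simplices freely. Consider the
simplices meeting $U_i$, together with their faces. Set $f_i=h_i$ at one vertex of
each orbit, and extend equivariantly. As $h_i$ is almost equivariant,
$d(f_i,h_i)=o(1)$ uniformly on the vertices.

Since $Z$ is a manifold, $Y$ is locally contractible. So for each $\epsilon>0$ there
is $\delta>0$ such that every subset of $\bar B_5(y)$ of diameter less than $\delta$
contracts within a set of diameter less than $\epsilon$. Working upward in
dimension, extend $f_i$ over one simplex of each orbit with image of diameter
$o(1)$, and over the others by equivariance. After five steps we obtain $f_i$.

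\textbf{Step 2: the degree is $\pm1$.}
For large $i$ the set $C_i=f_i^{-1}(D)$ is compact and $F$-invariant. Let
$\mu_i\in H_5(U_i,U_i\setminus C_i)$ be the orientation class. We claim that, along a
subsequence, $f_{i*}\mu_i$ generates $H_5(Y,Y\setminus D)$.

Take a regular point $x\in B_{1/2}(y)$ and embeddings
$u_i\colon B_\rho(x_i)\to\R^5$ as in Theorem \ref{thm:CC}(3), with $\rho<\frac14$. They
subconverge to an embedding $u\colon B_\rho(x)\to\R^5$ with $u(x)=0$. Restriction to
$x$, excision and $u_*$ define a homomorphism
\[
\Phi\colon H_5(Y,Y\setminus D)\longrightarrow H_5(\R^5,\R^5\setminus\{0\})=\Z.
\]
For large $i$ we have $f_i^{-1}(x)\subset B_{\rho/4}(x_i)$, so $\Phi(f_{i*}\mu_i)$ is
the degree over $0$ of $u\circ f_i$ on $B_{\rho/2}(x_i)$. On this ball
$u\circ f_i-u_i\to0$ uniformly, while $|u_i|$ has a uniform positive lower bound
outside $B_{\rho/4}(x_i)$. The linear homotopy shows that $u\circ f_i$ has the same
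degree as the embedding $u_i$, namely $\pm1$. Since $H_5(Y,Y\setminus D)\cong\Z$, the
claim follows.

\textbf{Step 3: divisibility.}
Fix a large $i$ and drop it from the notation. Let $\tau$ be the generator of
$H^5(Y,Y\setminus D)$ with $(f^*\tau)(\mu)=1$. As $F$ preserves $\mu$ and $f$ is
equivariant, $F$ fixes $\tau$. Consider the Serre spectral sequence of the Borel
construction,
\[
E_2^{a,b}=H^a\bigl(F;H^b(Y,Y\setminus D)\bigr)\ \Longrightarrow\
H_F^{a+b}(Y,Y\setminus D).
\]
By \eqref{eq:cohomology}, the only differential that can be nonzero on
$\tau\in E_2^{0,5}$ is $d_2$, and its target $E_2^{2,4}$ is annihilated by $m$. Hence
$m\tau$ is the restriction of a class in $H^5_F(Y,Y\setminus D)$. Pulling back by $f$,
we see that $mf^*\tau$ is the restriction of a class
\[
\xi\in H^5_F(U,U\setminus C)=H^5\bigl(U/F,(U\setminus C)/F\bigr),
\]
where the equality holds because $F$ acts freely. In other words
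$mf^*\tau=\pi^*\xi$, where $\pi\colon U\to U/F$ is the covering map. If $\bar\mu$ is the
orientation class of $U/F$ along $C/F$, then $\pi_*\mu=\#F\cdot\bar\mu$. Therefore
\[
m=(\pi^*\xi)(\mu)=\#F\cdot\xi(\bar\mu).\qedhere
\]
\end{proof}

\section{Virtual abelianness}\label{sec:abelian}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Now let $\Gamma=\pi_1(M)$, which we know to be finitely generated, and put
$\Gamma(r)=\{\gamma\in\Gamma\mid d(p,\gamma p)\le r\}$. By Theorem \ref{thm:CC}(2),
every limit orbit $Gy$ lies in a Euclidean space of dimension at most $3$.
Comparing volumes, a closed ball of radius $10$ in $\R^3$ contains at most $21^3$
points at mutual distances at least $1$. By compactness, for all large $r$ the set
$\Gamma(10r)p$ contains at most $21^3$ points at mutual distances at least $r$. A
maximal such set is $r$-dense in $\Gamma(10r)p$, so
\[
\#\Gamma(10r)\le21^3\,\#\Gamma(r)\qquad\text{for all large }r.
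\]
Since $21^3<10^4$, we get $\#\Gamma(r)=O(r^a)$ for some $a<4$.

A word ball of radius $r$ lies in $\Gamma(cr)$ for a fixed $c$, so $\Gamma$ has
polynomial growth of degree less than $4$. By Gromov's theorem \cite{Gro81}, it has
a torsion-free nilpotent subgroup $\Lambda$ of finite index. The growth degree of
$\Lambda$ is $\sum_jj\operatorname{rank}(\Lambda_j/\Lambda_{j+1})$, where $(\Lambda_j)$
is the lower central series \cite{Bas72}. If $\Lambda$ were not abelian, the first
two ranks would be at least $2$ and $1$, and the degree would be at least $4$. Hence
$\Lambda\cong\Z^k$ with $k\le3$. Together with the flat case, where $k\le4$, this
proves the theorem.
\end{proof}

\end{document}
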